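\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fd}{\mathfrak{d}}

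\begin{document}
\title[Exact stability criterion for transonic shocks with friction]
{The exact stability criterion for transonic shocks\\ in steady Euler flows with friction\\ in three-dimensional ducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan and Zhao proved that a planar transonic shock of the three-dimensional steady Euler system with friction is stable under perturbations of the supersonic flow and of the back pressure, if it satisfies an implicit spectral hypothesis called the S-Condition. We determine exactly which of these shocks are stable. The answer is governed by an explicit number $\Theta$, formed from the compression ratio of the shock and the Mach number at the exit. If $\Theta>0$, which means that the back pressure has negative derivative with respect to the shock position, the shock is stable with no further hypothesis. For air this includes all shocks of Mach number at most $4.45$. If $\Theta=0$, an arbitrarily small increase of the back pressure leaves no nearby solution. If $\Theta<0$, there is exactly one critical transverse wave number. The shock is then stable if and only if this wave number does not fit the cross-section, and non-planar shocks bifurcate when it does. In particular, friction does not stabilize every planar transonic shock.
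\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper takes up the question, studied by Yuan and Zhao \cite{YZ}, of whether friction stabilizes a steady transonic shock in a straight duct. Free boundary methods for multidimensional transonic shocks go back to Chen and Feldman \cite{CF}. Without friction, a normal shock may stand anywhere in a straight duct, and the back pressure can be prescribed only up to a constant; see Chen and Yuan \cite{CY}. With friction, there is a family of planar shock solutions whose back pressure depends on the shock position \cite{YZ2}. The main theorem of \cite{YZ} says that such a solution is stable under three-dimensional perturbations if it satisfies the \emph{S-Condition}. This requires each of infinitely many overdetermined problems for third-order ordinary differential equations to have no solution. It is shown in \cite[Lemma 3.1]{YZ} that, under a restriction on the Mach number, the condition fails for at most countably many shock positions. The proof rests on analyticity. It does not locate these positions, or decide whether there are any.

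A condition of the same kind was assumed by Liu, Xu and Yuan \cite{LXY} for spherical shocks. There it has turned out to be dispensable. Using the deformation-curl decomposition, Weng and Xin \cite{WX} proved the stability of cylindrical shocks, and Weng \cite{W} that of spherical shocks in a hemispherical shell, with no restriction on the background flow. Shocks in three-dimensional flat nozzles under a potential force were treated by Weng, Zhang and Zhou \cite{WZZ} and by Weng and Yang \cite{WY}. These works do not cover friction, which depends on the velocity and changes the Bernoulli function along streamlines. As far as we know, \cite{YZ} has remained the best result for that case.

One might therefore expect the S-Condition to be superfluous for friction too. We show that this is false, and we find the exact range in which stability holds. For strong shocks the back pressure need not be monotone in the shock position. Where its derivative is negative, all transverse modes are nondegenerate. At its maximum there is a fold. Where its derivative is positive, exactly one transverse wave number is degenerate. Several shocks with the same data were found before in nozzles with both expanding and contracting parts \cite{FX}, and under forces that change direction \cite{WY}. Here they occur in a straight duct with a constant friction coefficient.

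There are two main difficulties. The first is that the linearized problem is nonlocal and its coefficients have no favorable sign. We reduce each Fourier mode to one homogeneous third-order equation, and count the zeros of the resulting determinant by Descartes' rule of signs. The second is the loss of derivatives in the transport equations, which obstructs a direct use of bifurcation theory. We remove it by passing to coordinates that follow the streamlines, where the whole free boundary problem becomes a smooth Fredholm equation. This step adapts the idea of Ebin and Marsden \cite{EM} for unsteady incompressible flows.

The problem and the results are stated in the remainder of this section. Section \ref{sec2} contains the reformulation, and Section \ref{sec3} the linear theory. Stability is proved in Section \ref{sec4}, and its failure is analyzed in Section \ref{sec5}.

\subsection{The transonic shock problem}

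We keep the setting of \cite{YZ}. Let $\T^2=\R^2/2\pi\Z^2$ and $\Omega=(0,L)\times\T^2$, with points $(x^0,x')$ and exit $\Sigma_1=\{L\}\times\T^2$. The velocity is $u=(u^0,u')$. The gas is polytropic with exponent $\gamma>1$. We measure its entropy by $a=\gamma^{-1}\ln(p\rho^{-\gamma})$, and write its state as $U=(u,p,a)$. Thus
\[
\rho=p^{1/\gamma}e^{-a},\qquad c^2=\frac{\gamma p}{\rho},\qquad h=\frac{c^2}{\gamma-1},\qquad E=\frac{|u|^2}{2}+h,\qquad \dd h=\frac{\dd p}{\rho}+h\,\dd a.
\]
With the friction force $\mathfrak b=(-\mu(u^0)^2,0,0)$, where $\mu>0$, the equations are
\begin{equation}\label{euler}
\di(\rho u)=0,\qquad \di(\rho u\otimes u)+\grad p=\rho\mathfrak b,\qquad \di(\rho Eu)=\rho\,\mathfrak b\cdot u.
\end{equation}
For $\psi\in C^1(\T^2)$ put $S^\psi=\{x^0=\psi(x')\}$, $n=(1,-\nabla'\psi)$ and $\Omega^\pm_\psi=\Omega\cap\{\pm(x^0-\psi(x'))>0\}$. A prime on $\nabla$, $\di$, $\curl$ or $\Delta$ refers to the two transverse variables.

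\begin{definition}
A triple $(U^-,U^+;\psi)$ is a \emph{transonic shock solution} if $U^-$ and $U^+$ are respectively a supersonic and a subsonic classical solution of \eqref{euler} in $\Omega_\psi^-$ and $\Omega_\psi^+$, continuous up to the boundary, and their jumps across $S^\psi$ satisfy
\begin{equation}\label{RH}
[\rho\,u\cdot n]=0,\qquad [\rho(u\cdot n)u+pn]=0,\qquad [\rho(u\cdot n)E]=0,\qquad [p]>0.
\end{equation}
\end{definition}

The supersonic flow is determined by its Cauchy data at the entry, independently of the shock. We therefore regard it as given; see Remark \ref{rem:compare}.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{Problem (T): Given a supersonic solution $U^-$ of \eqref{euler} and a function $p_1$ on $\T^2$, find $U^+$ and $\psi$ such that $(U^-,U^+;\psi)$ is a transonic shock solution and $p=p_1$ on $\Sigma_1$.}}

\subsection{Main results}

A \emph{background solution} $U_b=(U_b^-,U_b^+;r_b)$ is a transonic shock solution that depends only on $x^0$, has velocity $(u_b,0,0)$ with $u_b>0$ and front $\psi\equiv r_b\in(0,L)$, and is subsonic at the exit. The mass flux $j=\rho_bu_b$ is constant. On each side of the shock $a_b$ is constant, and with $t=u_b^2/c_b^2$,
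\begin{equation}\label{back}
u_b'=\frac{\mu t}{1-t}u_b,\qquad \Big(\frac1t\Big)'=-\frac{\mu(\gamma+1)}{1-t},\qquad (ju_b+p_b)'=-\mu ju_b,\qquad E_b'=-\mu u_b^2.
\end{equation}
We fix a small $\delta_b>0$ and continue $U_b^-$ to $[-\delta_b,r_b+2\delta_b]$ and $U_b^+$ to $[r_b-2\delta_b,L]$ by these equations. Only fronts with $|\psi-r_b|\le\delta_b$ are considered. Background quantities without a superscript belong to $U_b^+$.

The subscripts $-$, $+$ and $L$ denote background values just ahead of the shock, just behind it, and at the exit. The corresponding Mach numbers satisfy $M_+<M_L<1<M_-$. Set
\[
\kappa=\frac{u_+}{u_-}=\frac{\gamma-1+2M_-^{-2}}{\gamma+1}\in\Big(\frac{\gamma-1}{\gamma+1},1\Big),\qquad \omega=\frac1{\gamma-1}+\frac{1-\kappa}{2}.
\]
The decisive quantity is
\begin{equation}\label{Theta}
\Theta=\frac{1-M_L^2}{(\gamma+1)M_L^2}+\frac1{\gamma-1}-\frac12\Big(\kappa+\frac1\kappa\Big).
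\end{equation}
To describe the case $\Theta<0$ we need one auxiliary function. Let $z_L=1/((\gamma+1)M_L^2)$ and $z_+=1/((\gamma+1)M_+^2)$. With $t=1/((\gamma+1)z)$, let $Z(z)$ solve on $[z_L,z_+]$ the Cauchy problem
\begin{equation}\label{Z}
Z'''+tZ''=\Lambda(1-t)(Z'+2Z),\qquad (Z,Z',Z'')(z_L)=(0,1,0),
\end{equation}
and define
\begin{equation}\label{D}
\cD(\Lambda)=\big(\omega Z''+(\omega-1)Z'-Z\big)(z_+).
\end{equation}
The function $\cD$ depends only on $\gamma$, $M_-$ and $M_L$.

For an integer $k\ge1$ and $\alpha\in(0,1)$, we measure data and solutions by
\begin{align*}
\varepsilon_k&=\norm{U^--U_b^-}_{C^{k,\alpha}([0,r_b+\delta_b]\times\T^2)}+\norm{p_1-p_L}_{C^{k,\alpha}(\T^2)},\\
\fd_k&=\norm{U^+-U_b^+}_{C^{k,\alpha}(\overline{\Omega_\psi^+})}+\norm{\psi-r_b}_{C^{k+1,\alpha}(\T^2)}.
\end{align*}

\begin{definition}
A background solution is \emph{stable} if for every $k\ge1$ and $\alpha\in(0,1)$ there are positive constants $\varepsilon_*,C_*,\delta_*$ with the following property. Whenever $\varepsilon_k\le\varepsilon_*$, Problem (T) has a solution with $\fd_k\le C_*\varepsilon_k$, and if $k\ge2$ this is the only solution with $\fd_1\le\delta_*$.
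\end{definition}

\begin{theorem}\label{thm1}
Let $U_b$ be any background solution.
\begin{itemize}
\item[(i)] One has $\cD(0)=\Theta$. If $\Theta\ge0$, then $\cD>0$ on $(0,\infty)$. If $\Theta<0$, then $\cD$ has exactly one positive zero $\Lambda_*$, and it is simple. If moreover $\gamma\le2$, then
\[
\Lambda_*<\Lambda_\gamma\triangleq\frac{4(\gamma-1)^2}{(\gamma+1)(3-\gamma)}.
\]
\item[(ii)] $U_b$ is stable if and only if
\begin{equation}\label{criterion}
\Theta>0,\qquad\text{or}\qquad \Theta<0\ \text{ and }\ \mu^2\Lambda_*\notin\{|m|^2:m\in\Z^2\}.
\end{equation}
\item[(iii)] Suppose that \eqref{criterion} fails, so that $\cD(|m|^2/\mu^2)=0$ for some $m\in\Z^2$. For each $\alpha$ there is $c_*>0$ such that every solution of Problem {\rm(T)} with $U^-=U_b^-$ and $p_1=p_L+\varepsilon\cos(m\cdot x')$, $|\varepsilon|\le1$, satisfies $\fd_1\ge c_*|\varepsilon|^{1/2}$.
\end{itemize}
\end{theorem}

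We call $U_b$ \emph{resonant} if \eqref{criterion} fails. The sign of $\Theta$ has a simple meaning. If $P(r)$ is the exit pressure of the planar solution with the same supersonic flow and with its shock at $r$, then $P'(r_b)$ is a negative multiple of $\Theta$ (Lemma \ref{lem:planar}).

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] For all $\mu$, $L$ and $r_b$, the background solution is stable if $M_L^2\le1/(\gamma+1)$, and also if $\kappa+\kappa^{-1}\le2/(\gamma-1)$. For $\gamma=7/5$ the latter holds whenever $M_-\le4.45$.
\item[(b)] Let $\gamma\le2$ and $\mu^2\Lambda_\gamma\le1$; for $\gamma=7/5$ this means $\mu\le\sqrt6$. Then $U_b$ is stable if and only if $\Theta\ne0$. For given $L$ and $U_b^-(0)$, at most one shock position is resonant.
\item[(c)] Resonant background solutions exist for every $\gamma>1$. For $\gamma=7/5$ and every $\mu>0$, an example is $M_-=5$, $M_L^2=25/31$.
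\end{itemize}
\end{corollary}

The second theorem describes what happens at resonance. For $\nu$ near $1$, the functions $U_{b,\nu}^\pm(x^0)=U_b^\pm(L-\nu(L-x^0))$ form a background solution in the same duct, with friction coefficient $\nu\mu$ and shock position $r_\nu=L-(L-r_b)/\nu$. It has the same $M_-$, $M_L$ and $p_L$ as $U_b$.

\begin{theorem}\label{thm2}
\begin{itemize}
\item[(i)] Let $\Theta=0$. There are $\varepsilon_*,\delta_*>0$ such that, for $U^-=U_b^-$ and $p_1\equiv p_L+\varepsilon$ with $|\varepsilon|\le\varepsilon_*$, the number of solutions of Problem {\rm(T)} with $\fd_1\le\delta_*$ is zero if $\varepsilon>0$, one if $\varepsilon=0$, and two if $\varepsilon<0$.
\item[(ii)] Let $\Theta<0$ and $\mu^2\Lambda_*=m_1^2+m_2^2$ with $m\in\Z^2$. There is a smooth function $\nu=\nu(\theta)$, defined for small $\theta$, with $\nu(0)=1$ and the following property. Problem {\rm(T)} with friction coefficient $\nu\mu$, supersonic flow $U^-_{b,\nu}$ and constant back pressure $p_L$ has, besides $U_{b,\nu}$, a solution at distance $O(\theta)$ from it whose front is
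\[
\psi=r_\nu+\theta\cos(m_1x^1)\cos(m_2x^2)+O(\theta^2).
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:compare}
In \cite{YZ} the free boundary problem is solved under the bounds $\norm{U^--U_b^-}_{C^4}\le C\varepsilon$ and $\norm{p_1-p_L}_{C^{3,\alpha}}\le\varepsilon$. Under these bounds, the case $k=3$ of Theorem \ref{thm1} gives the conclusions of \cite[Theorem 1.1]{YZ} on $U^+$ and $\psi$ for every nonresonant background. It also gives one more derivative of the velocity and the entropy, and uniqueness in a larger class that does not shrink with $\varepsilon$. By (iii), those conclusions are false for every resonant background. Equal regularity of all components of $U^+$ was obtained for frictionless flows in \cite{WX,W}.

In terms of entry data, the first term of $\varepsilon_k$ is bounded by $C\norm{U^--U_b^-}_{H^{k+2}(\{0\}\times\T^2)}$ when this norm is small. This follows from the theory of symmetric hyperbolic systems \cite{BS} and Sobolev embedding.
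\end{remark}

\begin{remark}
The S-Condition is designed to express that the linearized problem is injective. By Proposition \ref{prop:iso}, injectivity is equivalent to \eqref{criterion}. We linearize \eqref{euler} and \eqref{RH} directly and use none of the coefficients computed in \cite{YZ}. In particular we never divide by the coefficient $\mu_2$ of that paper, which is proportional to $\omega-1$ and can vanish when $\gamma>2$.
\end{remark}

\begin{remark}
If $k\ge2$ and the data are invariant under the reflections in $x^1=0$ and $x^2=0$, then so is the solution, by uniqueness. It is then a flow in the square duct $(0,L)\times(0,\pi)^2$ with slip walls. The solutions in Theorem \ref{thm2} have this symmetry.

Stability here always means structural stability for the steady model \eqref{euler}; we make no claim about time-dependent perturbations. At a resonance with $\Theta<0$, we do not decide whether all small data still admit a solution obeying some weaker, nonlinear bound.
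\end{remark}

\section{Reformulation of Problem (T)}\label{sec2}

From now on we write $U$ for $U^+$, and $\beta$ takes the values $1,2$.

\subsection{Streamline coordinates}

Let $\mathcal M=(r_b,L)\times\T^2$, with coordinates $(y^0,y')$. We write $\int f$ for the function $\int_{r_b}^{y^0}f(s,y')\,\dd s$. The unknown is $V=(v,w,q,\sigma,\xi)$ in the space
\[
\cX_k=C^{k,\alpha}(\Mb)\times C^{k,\alpha}(\Mb;\R^2)\times C^{k,\alpha}(\Mb)\times C^{k,\alpha}(\T^2)\times C^{k+1,\alpha}(\T^2).
\]
For small $V$ put $\psi=r_b+\xi$, and define on $\Mb$
\begin{gather*}
X=y^0+\frac{L-y^0}{L-r_b}\,\xi(y'),\qquad u=(u_b(X)+v,\,w),\qquad p=p_b(X)+q,\qquad a=a_b+\sigma(y'),\\
\tau=\frac{\p_0X}{u^0},\qquad \Phi'=y'+\int\tau w,\qquad \Phi=(X,\Phi').
\end{gather*}
Then
\begin{equation}\label{flow}
\p_0\Phi=\tau u.
\end{equation}
The map $\Phi$ is $C^{k,\alpha}$-close to the identity, so it is an embedding. It takes the two components of $\p\mathcal M$ onto $S^\psi$ and $\Sigma_1$. Hence it is a $C^{k,\alpha}$ diffeomorphism of $\Mb$ onto $\overline{\Omega_\psi^+}$. We associate with $V$ the flow $U=(u,p,a)\circ\Phi^{-1}$. It satisfies $\fd_k\le C\norm{V}_{\cX_k}$.

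\subsection{Problem (T1)}

For small $G\in C^{k,\alpha}(\T^2;\R^5)$, take $U_b^-(\psi)+G$ as the state ahead of the front, and let $E^-$ be its Bernoulli function. Take $(u,p,a)|_{y^0=r_b}$ as the state behind the front. Define $\cF(V,G)=(F_1,\dots,F_6)$ by
\begin{align*}
F_1&=\p_0\det(\rho u,\p_1\Phi,\p_2\Phi), & F_4&=[\rho\,u\cdot n],\\
F_2&=\sum_{i=0}^2\p_0u^i\,\nabla'\Phi^i+\frac\tau\rho\nabla'p+\mu\tau(u^0)^2\nabla'X, & F_5&=[\rho(u\cdot n)u^0+p],\\
F_3&=E-E^-+\mu\int\tau(u^0)^3, & F_6&=[\rho(u\cdot n)u'-p\nabla'\xi].
\end{align*}
The data of Problem (T) enter only through
\[
G_V(y')=(U^--U_b^-)(\psi(y'),y'),\qquad H_V(y')=p_1(\Phi'(L,y'))-p_L.
\]

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{Problem (T1): Find a small $V$ such that $\cF(V,G_V)=0$ and $q|_{y^0=L}=H_V$.}}
\medskip

\begin{lemma}\label{lem:equiv}
Let $U^-$ be close to $U_b^-$. A small $V\in\cX_1$ solves Problem {\rm(T1)} if and only if the associated $(U,\psi)$ solves Problem {\rm(T)}. Every solution of Problem {\rm(T)} with sufficiently small $\fd_1$ is associated with some $V$ satisfying $\norm V_{\cX_1}\le C\fd_1$.
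\end{lemma}

\begin{proof}
Let $D_u=u\cdot\grad$ and $\mathcal N=D_uu+\rho^{-1}\grad p-\mathfrak b$. We suppress composition with $\Phi$. By \eqref{flow}, $\p/\p y^0=\tau D_u$, so $D_ua=0$. From the formula for $\dd h$,
\begin{equation}\label{energy}
D_uE-\mathfrak b\cdot u=u\cdot\mathcal N+hD_ua.
\end{equation}
Therefore $F_2=(\tau\,\mathcal N\cdot\p_\beta\Phi)_{\beta=1,2}$ and $\p_0F_3=\mathcal N\cdot\p_0\Phi$.

Next put $f=\rho u$ and $\lambda=\tau/\rho$, and let $Df$ be the Jacobian matrix of $f$ in $x$. Then $\p_0f=\lambda\,Df\,f$ and $\p_0\p_\beta\Phi=\lambda\,Df\,\p_\beta\Phi+(\p_\beta\lambda)f$. Hence $F_1=\lambda(\di f)\det(f,\p_1\Phi,\p_2\Phi)$, where the determinant is close to $j>0$. Thus \eqref{euler} is equivalent to $F_1=0$, $F_2=0$, $\p_0F_3=0$.

On $y^0=r_b$ we have $F_3=[E]$, and the mass flux through the front is not zero. So the remaining equations of Problem (T1) are the jump conditions and the exit condition. The inequalities $[p]>0$ and $|u|<c$ hold by smallness.

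Conversely, let $(U,\psi)$ be a solution with small $\fd_1$, and define $X$ from $\xi=\psi-r_b$. Extend $u'/u^0$ across $S^\psi$ with comparable $C^{1,\alpha}$ norm, and solve
\[
\p_0\Phi'=\p_0X\,\frac{u'}{u^0}(X,\Phi'),\qquad \Phi'(r_b,y')=y'.
\]
Since $X-\psi(\Phi')$ increases with $y^0$, these curves stay in $\overline{\Omega_\psi^+}$. Gronwall's inequality gives $\norm{\Phi'-y'}_{C^{1,\alpha}}\le C\fd_1$. By \eqref{energy}, $a\circ\Phi$ does not depend on $y^0$. Hence $V=((U-U_b^+)\circ\Phi,\xi)$ has the required properties.
\end{proof}

\subsection{Smoothness of the nonlinear operator}

The transport of vorticity gives $F_2$ some extra regularity, which we build into the target space. Let $\mathcal R_k$ be the space of $R\in C^{k-1,\alpha}(\Mb;\R^2)$ for which the distribution $\curl'\int R$ belongs to $C^{k-1,\alpha}(\Mb)$. It is a Banach space under the sum of the two norms. Put
\[
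\cY_k=C^{k-1,\alpha}(\Mb)\times\mathcal R_k\times C^{k,\alpha}(\Mb)\times C^{k,\alpha}(\T^2;\R^4)\times C^{k,\alpha}(\T^2).
\]

\begin{lemma}\label{lem:smooth}
The map $(V,G)\mapsto(\cF(V,G),q|_{y^0=L})$ is $C^\infty$ from a neighborhood of the origin in $\cX_k\times C^{k,\alpha}(\T^2;\R^5)$ to $\cY_k$, and vanishes at the origin.
\end{lemma}

\begin{proof}
The functions $X,u,p,\rho,E,\tau,\Phi$ are obtained from $V$ by products, integration in $y^0$, and substitution into fixed smooth functions. So they depend smoothly on $V$ in $C^{k,\alpha}(\Mb)$. The only second derivatives in $\cF$ are $\p_0\p_\beta\Phi=\p_\beta(\tau u)$. This proves the assertion for all the norms except that of $\curl'\int F_2$.

Write $\{f,g\}=\p_1f\,\p_2g-\p_2f\,\p_1g$. Then
\begin{align*}
\curl'\int F_2={}&\sum_i\Big(\{u^i,\Phi^i\}-\{u^i,\Phi^i\}\big|_{y^0=r_b}\Big)\\
&+\int\Big(\{\tau/\rho,p\}+\mu\{\tau(u^0)^2,X\}-\sum_i\{u^i,\p_0\Phi^i\}\Big).
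\end{align*}
For smooth functions this follows from $\curl'(f\nabla'g)=\{f,g\}$ and an integration by parts in $y^0$; no relation among the functions is used. In general, approximate each of them, and also $\p_0\Phi$, in $C^1$. By \eqref{flow}, the right side depends smoothly on $V$ in $C^{k-1,\alpha}(\Mb)$.
\end{proof}

\subsection{Linearization}

Let $\cL=(L_1,\dots,L_7):\cX_k\to\cY_k$ be the derivative in $V$, at the origin, of the map in Lemma \ref{lem:smooth}. Put $d=u_--u_+>0$, so that $[p_b]=jd$. The relative variation of the mass flux $\rho u^0$ is
\begin{equation}\label{N}
N=\frac v{u_b}+\frac q{\gamma p_b}-\sigma.
\end{equation}
With this notation,
\begin{equation}\label{lin}
\begin{aligned}
L_1V&=j\p_0N+\rho_b\di'w, \qquad\qquad L_2V=\p_0w+j^{-1}\nabla'q,\\
L_3V&=u_bv+\frac q{\rho_b}+h_b\sigma+2\mu\int u_bv+\mu(u_-^2-u_+^2)\xi,\\
L_4V&=jN|_{r_b},\qquad\qquad L_5V=(ju_+N+jv+q)|_{r_b}+\mu jd\,\xi,\\
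L_6V&=j(w|_{r_b}-d\,\nabla'\xi),\qquad\qquad L_7V=q|_{L}.
\end{aligned}
\end{equation}
To check this, first take $\xi=0$. Then $X=y^0$ and $F_1=\p_0(\rho u^0\det\nabla'\Phi')$, and the variation of $\Phi'$ is $\int w/u_b$. This gives all the terms without $\xi$. Next take $V=(0,0,0,0,\xi)$. The associated flow is $U_b^+$, so $F_1$, $F_2$ and $F_4$ vanish. Moreover $F_3=[E_b](\psi)$, $F_5=[ju_b+p_b](\psi)$ and $F_6=-[p_b](\psi)\nabla'\xi$. The terms with $\xi$ now follow from \eqref{back}.

\section{The linearized problem}\label{sec3}

Prandtl's relation for a normal shock reads $2c_+^2=(\gamma+1)u_+u_--(\gamma-1)u_+^2$. It gives
\begin{equation}\label{prandtl}
h_+=\omega u_+u_-,\qquad z_+=\frac1{2\kappa}-\frac{\gamma-1}{2(\gamma+1)},\qquad \Theta=\omega-1-(z_+-z_L).
\end{equation}

\subsection{Separation of variables}

A subscript $m$ denotes the coefficient of $e^{\mathrm i m\cdot y'}$ in a Fourier series.

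\begin{lemma}\label{lem:mode}
Let $V\in\cX_1$ satisfy $L_1V=0,\dots,L_6V=0$. Then for every $m\in\Z^2$,
\begin{equation}\label{symbol}
\sigma_m=-\frac{\mu d}{\omega u_+}\,\xi_m,\qquad q_m(L)=-\chi\,\cD\Big(\frac{|m|^2}{\mu^2}\Big)\xi_m,\qquad \chi\triangleq\frac{\mu jd\,u_L}{\omega u_+(1-M_L^2)}>0.
\end{equation}
If $\xi_m=0$, then $V_m=0$.
\end{lemma}

\begin{proof}
We drop the subscript $m$ and put $\Lambda=|m|^2/\mu^2$. Introduce
\[
K=-N-\frac\sigma2,\qquad \Psi=\frac\mu{u_b}\Big(\frac1j\int q-d\,\xi\Big),\qquad W=\frac{(1-t)q}{ju_b}.
\]

\emph{Step 1: values at the shock.} At $y^0=r_b$, the equations $L_4V=L_5V=0$ give $N=0$ and $jv+q=-\mu jd\,\xi$. Since $u_bv+q/\rho_b=(jv+q)/\rho_b$, the equation $L_3V=0$ then gives $h_+\sigma=-\mu du_-\xi$. By \eqref{prandtl} this is the first formula in \eqref{symbol}. Also, $N=0$ means $jv=ju_+\sigma-tq$. Hence
\begin{equation}\label{initial}
(K,\Psi,W)(r_b)=\sigma\,\big(-\tfrac12,\ \omega,\ \omega-1\big).
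\end{equation}

\emph{Step 2: the differential equations.} From $L_2V=0$ and $L_6V=0$ we get $w=-\mathrm i m\,u_b\Psi/\mu$. So $L_1V=0$ becomes $K'=\mu\Lambda\Psi$. The definition of $\Psi$ and \eqref{back} give $(1-t)\Psi'=\mu(W-t\Psi)$.

Let $e=(u_bv+q/\rho_b+h_b\sigma)/u_b^2$. By \eqref{N},
\[
\frac v{u_b}=\frac\sigma2-K-\frac{tW}{1-t},\qquad e=W-K+\frac\sigma2+\frac{\sigma}{(\gamma-1)t}.
\]
Differentiating $L_3V=0$ yields $\mu^{-1}(1-t)e'+2te=-2(1-t)v/u_b$. By the equation for $1/t$ in \eqref{back}, this is
\[
\frac{1-t}\mu(W-K)'+2t(W-K)-(1-t)\sigma=2(1-t)K+2tW-(1-t)\sigma.
\]
Thus $(1-t)(W-K)'=2\mu K$.

Now use $z=1/((\gamma+1)t)$ as the independent variable. It decreases from $z_+$ at the shock to $z_L$ at the exit, with $\dd z/\dd y^0=-\mu/(1-t)$. We obtain
\begin{equation}\label{system}
K_z=-\Lambda(1-t)\Psi,\qquad \Psi_z=t\Psi-W,\qquad W_z=-2K-\Lambda(1-t)\Psi.
\end{equation}
If $\xi=0$, then $\sigma=0$, and $K,\Psi,W$ vanish by \eqref{initial}. Hence so do $q$, $v$ and $w$.

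\emph{Step 3: the value at the exit.} By \eqref{system} and \eqref{Z},
\[
\frac{\dd}{\dd z}\big(Z'W+Z''\Psi+2ZK\big)=\big(Z'''+tZ''-\Lambda(1-t)(Z'+2Z)\big)\Psi=0.
\]
Comparing the values at $z_L$ and $z_+$ gives $W|_{z=z_L}=\sigma\cD(\Lambda)$. This is the second formula in \eqref{symbol}.
\end{proof}

The disappearance of the entropy from \eqref{system} is a linear form of the substitution principle of Munk and Prim \cite{MP}, which a quadratic friction law respects.

\subsection{Zeros of the determinant}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
In this proof primes denote derivatives in $z$. Put $Y=Z'$, $Q=Y+2Z$ and $\zeta=z^{1/(\gamma+1)}$. Then \eqref{Z} reads $(\zeta Y')'=\Lambda\zeta(1-t)Q$. The solution is entire in $\Lambda$. Denote the coefficients of $\Lambda^n$ in $Y,Z,Q$ by $Y_n,Z_n,Q_n$. Then $Y_0=1$, $Z_0=z-z_L$, and
\begin{equation}\label{recursion}
\zeta Y_{n+1}'=\int_{z_L}^z\zeta(1-t)Q_n,\qquad Y_{n+1}(z_L)=0.
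\end{equation}
So $Y_n,Z_n,Q_n$ and $Y_{n+1}'$ are positive on $(z_L,z_+]$. By \eqref{prandtl}, $\cD(0)=\Theta$.

\emph{Step 1: $Y_{n+1}/Y_n$ has positive derivative on $(z_L,z_+]$.} We use the following elementary fact. If $f,g$ are positive, continuous and integrable on $(z_L,z_+]$, and $f/g$ is strictly increasing, then $\int_{z_L}^zf\big/\int_{z_L}^zg$ is less than $f/g$, and therefore has positive derivative.

The claim is clear for $n=0$. Assume it for $n$. Then, by the fact just stated,
\begin{equation}\label{ratios}
\frac{Y_{n+1}'}{Y_{n+1}}>\frac{Y_n'}{Y_n}\ge0,\qquad \frac{Z_{n+1}}{Y_{n+1}}<\frac{Z_n}{Y_n}.
\end{equation}
Since
\[
\frac{Q_n'}{Q_n}=\frac{2+Y_n'/Y_n}{1+2Z_n/Y_n},
\]
the ratio $Q_{n+1}/Q_n$ is strictly increasing. By \eqref{recursion} and the same fact, so is $Y_{n+2}'/Y_{n+1}'$. One more application gives the claim for $n+1$.

\emph{Step 2: counting the zeros.} We have
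\[
\cD(\Lambda)=\sum_{n\ge0}b_nY_n(z_+)\Lambda^n,\qquad b_n=\omega-1+\Big(\omega\frac{Y_n'}{Y_n}-\frac{Z_n}{Y_n}\Big)(z_+).
\]
Here $b_0=\Theta$, and $b_n$ is strictly increasing by \eqref{ratios}. This settles the case $\Theta\ge0$.

Let $\Theta<0$. Below, $c_0$ denotes positive constants independent of $\Lambda\ge1$. Multiplying the equation by $2\zeta Y'$ gives $((\zeta Y')^2)'\ge c_0\Lambda(Y^2)'$, so $(Y')^2\ge c_0\Lambda(Y^2-1)$. Since $Y\ge1+Y_1$, we get $Y'\ge c_0\sqrt\Lambda\,Y$ at $z_+$. Also $Z\le(z_+-z_L)Y$ there. Thus
\[
\cD(\Lambda)\ge(\Theta+c_0\omega\sqrt\Lambda)\,Y(z_+)>0
\]
for large $\Lambda$, and some $b_n$ is positive. Let $n_0\ge1$ be the first such index. Every term of the series for $\Lambda^{-n_0}\cD(\Lambda)$ is nondecreasing on $(0,\infty)$, and the first has positive derivative. Hence $\cD$ has exactly one positive zero, and it is simple.

\emph{Step 3: the bound for $\gamma\le2$.} For $z\in[z_L,z_+]$ define $\tilde\kappa(z)$ and $\tilde\omega(z)$ by
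\[
z=\frac1{2\tilde\kappa}-\frac{\gamma-1}{2(\gamma+1)},\qquad \tilde\omega=\frac1{\gamma-1}+\frac{1-\tilde\kappa}2.
\]
Since $z>1/(\gamma+1)$, we have $0<\tilde\kappa<1$. Moreover $\tilde\omega'=\tilde\kappa^2$ and $\tilde\omega(1-t)=\frac{(\gamma+1)(1-\tilde\kappa)}{2(\gamma-1)}$. The function $\Gamma=\tilde\omega(Y+Y')-Y-Z$ satisfies $\Gamma(z_+)=\cD(\Lambda)$. Because $\gamma\le2$, it also satisfies $\Gamma(z_L)=\tilde\omega(z_L)-1>0$. By \eqref{Z},
\[
\Gamma'=\tilde\omega(1-t)\Big(Y'+\Lambda Q-\frac{2(\gamma-1)(1+\tilde\kappa)}{\gamma+1}(Y+Y')\Big).
\]
Let $\Lambda\ge\Lambda_\gamma$. At a zero of $\Gamma$,
\[
Q=2\tilde\omega(Y+Y')-Y\ge(2\tilde\omega-1)(Y+Y')>\frac{3-\gamma}{\gamma-1}(Y+Y').
\]
Hence $\Lambda Q>\frac{4(\gamma-1)}{\gamma+1}(Y+Y')$ and $\Gamma'>0$ there. So $\Gamma$ has no first zero, and $\cD(\Lambda)>0$.
\end{proof}

In particular, \eqref{criterion} holds if and only if $\cD(|m|^2/\mu^2)\ne0$ for all $m\in\Z^2$.

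\subsection{Solvability in H\"older spaces}

We use the following standard facts of Schauder theory, valid for $k\ge1$; see \cite[Chapter 6 and Section 8.11]{GT}.
\begin{itemize}
\item[(S1)] Let $A(y^0)$ be smooth and positive, and $g\in C^{k-1,\alpha}(\Mb;\R^3)$. The equation $\p_0(A\p_0q)+\Delta'q=\di g$, with Dirichlet data in $C^{k,\alpha}(\p\mathcal M)$, has exactly one distributional solution in $C(\Mb)$. It belongs to $C^{k,\alpha}(\Mb)$.
\item[(S2)] The operator $1-\Delta'$ maps $C^{k+1,\alpha}(\T^2)$ bijectively onto $C^{k-1,\alpha}(\T^2)$. A continuous vector field on $\T^2$ whose divergence and curl are in $C^{k-1,\alpha}$ belongs to $C^{k,\alpha}$.
\end{itemize}

\begin{lemma}\label{lem:fred}
There is an isomorphism $\cL^0:\cX_k\to\cY_k$, commuting with the isometries of $\T^2$, such that $\cL-\cL^0$ is compact.
\end{lemma}

\begin{proof}
Let $L_3^0$ and $L_5^0$ be $L_3$ and $L_5$ with the terms containing $\xi$ deleted. Keep $L_2,L_4,L_6,L_7$, and replace $L_1$ by
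\[
L_1^0V=\frac{\rho_b}{u_b}\,\p_0(L_3^0V)-\frac1{u_b}\big((1-t)\p_0q-j\di'w+jd\,\xi\big).
\]
Both $L_1$ and $L_1^0$ have principal part $\rho_b\p_0v+(t/u_b)\p_0q+\rho_b\di'w$. So $\cL-\cL^0$ is compact, by the compact embeddings of H\"older spaces. It remains to solve $\cL^0V=(f_1,\dots,f_7)\in\cY_k$ uniquely.

At $y^0=r_b$, the third, fourth and fifth equations form a linear algebraic system for $(v,q,\sigma)$. It is invertible. Indeed, the homogeneous system gives $N=0$ and $jv+q=0$, then $h_+\sigma=0$, and finally $(1-t)q=0$. Thus $\sigma$, $v|_{r_b}$ and $q|_{r_b}$ are determined in $C^{k,\alpha}(\T^2)$. Once $q\in C^{k,\alpha}(\Mb)$ with this trace is known, the third equation is a Volterra equation. It determines $v\in C^{k,\alpha}(\Mb)$, with the right trace.

With $f=\rho_b\p_0f_3-u_bf_1\in C^{k-1,\alpha}(\Mb)$, the remaining equations are $q|_L=f_7$ and
\begin{gather}
jw=jd\,\nabla'\xi+f_6+\int(jf_2-\nabla'q),\label{w}\\
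(1-t)\p_0q-j\di'w+jd\,\xi=f.\label{divw}
\end{gather}
Substitute \eqref{w} into \eqref{divw}, and regard both sides as continuous functions of $y^0$ with values in the distributions on $\T^2$. They agree if and only if their derivatives in $y^0$ and their values at $r_b$ agree. This means
\begin{gather*}
\p_0\big((1-t)\p_0q\big)+\Delta'q=\p_0f+j\di'f_2,\\
jd\,(1-\Delta')\xi=\big(f-(1-t)\p_0q\big)\big|_{r_b}+\di'f_6.
\end{gather*}
By (S1) the first equation determines $q\in C^{k,\alpha}(\Mb)$. By (S2) the second then determines $\xi\in C^{k+1,\alpha}(\T^2)$. Finally \eqref{w} defines a continuous $w$.

By \eqref{w}, \eqref{divw} and $f_2\in\mathcal R_k$, the three quantities $\p_0w$, $\di'w$ and $\curl'w$ lie in $C^{k-1,\alpha}(\Mb)$. By (S2), $w$ is $C^{k,\alpha}$ on $\p\mathcal M$. In addition,
\[
\Delta w=\p_0(\p_0w)+\nabla'\di'w+(-\p_2,\p_1)\curl'w.
\]
So $w\in C^{k,\alpha}(\Mb)$ by (S1). The bounded operator $\cL^0$ is therefore bijective.
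\end{proof}

\begin{proposition}\label{prop:iso}
The operator $\cL:\cX_k\to\cY_k$ is Fredholm of index zero. It is an isomorphism if \eqref{criterion} holds. If $\cD(|m|^2/\mu^2)=0$, then $(0,\dots,0,\cos(m\cdot y'))$ is not in its range.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem:fred}. Under \eqref{criterion}, Lemma \ref{lem:mode} shows that $\cL$ is injective, hence bijective. The last assertion follows from \eqref{symbol}.
\end{proof}

\section{Stability of nonresonant transonic shocks}\label{sec4}

We prove that \eqref{criterion} implies stability. By Lemma \ref{lem:smooth}, Proposition \ref{prop:iso} and the implicit function theorem, the equations
\[
\cF(V,G)=0,\qquad q|_{y^0=L}=H
\]
have, for small $(G,H)\in C^{k,\alpha}(\T^2)$, exactly one solution $V=\mathcal S(G,H)$ in a fixed neighborhood of $0$ in $\cX_k$. The map $\mathcal S$ is Lipschitz, with some constant $C_1$, and $\mathcal S(0,0)=0$. The same is true with $(k,\alpha)$ replaced by $(1,\alpha)$ or by $(1,\alpha/2)$. By local uniqueness, the three maps agree on data that are small in $C^{k,\alpha}$. Problem (T1) thus asks for a fixed point of
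\[
\mathcal T(V)=\mathcal S(G_V,H_V).
\]

\subsection{Existence}

For $V$ in a fixed small ball of $\cX_k$, the chain rule gives $\norm{(G_V,H_V)}_{C^{k,\alpha}}\le C_2\varepsilon_k$. So for small $\varepsilon_k$, the map $\mathcal T$ takes
\[
\mathcal B=\{V:\norm V_{\cX_k}\le C_1C_2\varepsilon_k\}
\]
into itself. Give $\mathcal B$ the topology of the space $\cX_1$ with exponent $\alpha/2$. Then it is compact and convex.

If $V_i\to V$ in $\mathcal B$, then $(G_{V_i},H_{V_i})$ converges uniformly to $(G_V,H_V)$ and is bounded in $C^{1,\alpha}$. Hence it converges in $C^{1,\alpha/2}$, and $\mathcal T$ is continuous. Schauder's theorem provides a fixed point. By Lemma \ref{lem:equiv}, it yields a solution of Problem (T) with $\fd_k\le C_*\varepsilon_k$.

\subsection{Uniqueness}

Let $k\ge2$. Choose $\delta_*$ so small that, by Lemma \ref{lem:equiv}, every solution with $\fd_1\le\delta_*$ comes from some $V$ in the uniqueness neighborhood for $\mathcal S$ in $\cX_1$. For small $\varepsilon_k$ such a $V$ is a fixed point of $\mathcal T$.

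The first derivatives of $U^--U_b^-$ and of $p_1$ are $O(\varepsilon_k)$ in $C^{1,\alpha}$. So for two such fixed points $V$ and $\tilde V$, the mean value formula in integral form gives
\[
\Vert V-\tilde V\Vert_{\cX_1}\le C\norm{(G_V-G_{\tilde V},H_V-H_{\tilde V})}_{C^{1,\alpha}}\le C\varepsilon_k\Vert V-\tilde V\Vert_{\cX_1}.
\]
Thus $V=\tilde V$ if $\varepsilon_*$ is small. This proves the sufficiency of \eqref{criterion}.

\section{Instability of resonant transonic shocks}\label{sec5}

In this section the supersonic flow is always a background flow, so $G_V=0$.

\subsection{Failure of the stability estimate}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Let $\cD(|m|^2/\mu^2)=0$. By Proposition \ref{prop:iso}, there is a bounded linear functional $\ell$ on $\cY_1$ that vanishes on the range of $\cL$ and equals $1$ at $(0,\dots,0,\cos(m\cdot y'))$.

Since $|\varepsilon|\le1$, it suffices to prove (iii) for solutions with $\fd_1$ below a small constant. Such a solution comes from some $V$ with $\norm V_{\cX_1}\le C\fd_1$, and
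\[
(0,\dots,0,H_V)=(\cF(V,0),q|_L)=\cL V+O(\norm V_{\cX_1}^2).
\]
Here $H_V=\varepsilon\cos(m\cdot y')+O(|\varepsilon|\norm V_{\cX_1})$ in $C^{1,\alpha}$. Applying $\ell$, we find $|\varepsilon|(1-C\fd_1)\le C\fd_1^2$. This proves (iii). Letting $\varepsilon\to0$ shows that a resonant background is not stable, which completes (ii).
\end{proof}

\subsection{The family of planar shocks}

Fix $\gamma$, $\mu$, $L$ and $U_b^-(0)$. Let $I$ be the set of $r\in(0,L)$ for which there is a background solution with its shock at $r$. We regard $\kappa$, $M_L$, $\Theta$, $\chi$ and the exit pressure $P$ as analytic functions of $r\in I$.

\begin{lemma}\label{lem:planar}
The set $I$ is an open interval, and $P'=-\chi\Theta$ on it. The function $\Theta$ has at most one zero in $I$. At such a zero, $\Theta'>0$ and $P''<0$.
\end{lemma}

\begin{proof}
By \eqref{back}, $1/t+\ln t$ decreases at the constant rate $\mu(\gamma+1)$ along a smooth background flow. So a position $r\in(0,L)$ reached by the supersonic flow belongs to $I$ if and only if
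\[
g(r)\triangleq M_+^{-2}+\ln M_+^2-\mu(\gamma+1)(L-r)>1.
\]
From \eqref{back} and \eqref{prandtl} one computes
\[
\kappa'=\frac{2\mu\big((\gamma+1)\kappa-(\gamma-1)\big)}{(\gamma+1)(1-\kappa)}>0,\qquad
g'=\frac{\mu(\gamma+1)(1-\kappa)}{\omega\kappa}\Big(\frac{\kappa+\kappa^{-1}}2-\frac1{\gamma-1}\Big).
\]
Hence $g'$ changes sign at most once, and then from positive to negative. So $I$ is an open interval.

For $r$ near a given $r_b\in I$, the planar solutions form a smooth curve $V(r)$ with $\cF(V(r),0)=0$, $\xi=r-r_b$ and $q|_L=P(r)-P(r_b)$. Differentiate at $r_b$ and apply \eqref{symbol} with $m=0$. This gives $P'=-\chi\Theta$, and shows that the entropy $a_+$ behind the shock has $a_+'<0$.

Now $M_L^2=j^2e^{a_+}/(\gamma P^{1+1/\gamma})$. At a zero of $\Theta$ we have $P'=0$, and therefore $M_L'<0$. Together with $\kappa'>0$ and \eqref{Theta}, this gives $\Theta'>0$ and $P''=-\chi\Theta'<0$. A function on an interval with positive derivative at each of its zeros has at most one zero.
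\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\kappa>(\gamma-1)/(\gamma+1)$, we have
\begin{equation}\label{strong}
\frac12\Big(\kappa+\frac1\kappa\Big)-\frac1{\gamma-1}<\frac\gamma{\gamma+1},
\end{equation}
and the left side tends to the right side as $M_-\to\infty$. So either hypothesis in (a) gives $\Theta>0$. For $\gamma=7/5$ the second one reads $\kappa\ge(5-\sqrt{21})/2$, that is, $M_-\le4.451\ldots$

In (b), if $\Theta<0$ then $0<\mu^2\Lambda_*<1$, so \eqref{criterion} holds. The last assertion of (b) follows from Lemma \ref{lem:planar}.

For (c), note that any $\mu>0$, $M_->1$ and $M_L\in(M_+,1)$ are realized by a background solution. One solves \eqref{back} in both directions from the shock and chooses $L-r_b$ accordingly. For $M_-$ large and $M_L$ close to $1$, the limit in \eqref{strong} gives $\Theta<0$. The choice $\mu=\Lambda_*^{-1/2}$ is then resonant. If $\gamma=7/5$ and $M_-=5$, then $\kappa=1/5$ and $M_+^2=5/29$. With $M_L^2=25/31$ we get $\Theta=\frac1{10}+\frac52-\frac{13}5=0$.
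\end{proof}

\subsection{Fold and symmetry breaking}

Both parts of Theorem \ref{thm2} rest on the same device: we release one Fourier mode of the exit pressure, and prescribe that mode of the front instead. Given a trigonometric polynomial $\phi$, let $\Pi$ be the $L^2(\T^2)$ projection onto $\R\phi$, and put
\[
\widetilde\cF(V)=\big(\cF(V,0),\ (1-\Pi)q|_L+\Pi\xi\big).
\]
Its derivative $\widetilde\cL$ at $0$ is a compact perturbation of $\cL^0$.

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Take $\phi=1$. If $\widetilde\cL V=0$, then $\xi_0=0$, and $q_m(L)=0$ for $m\ne0$. Since $\cD>0$ on $(0,\infty)$, Lemma \ref{lem:mode} gives $V=0$. So $\widetilde\cL$ is an isomorphism, and $\widetilde\cF$ is injective on a ball around $0$ in $\cX_1$.

Let $V$ in this ball solve Problem (T1) with a constant back pressure. Then $\widetilde\cF(V)=(0,\Pi\xi)$. Every translate of $V$ in $y'$ has the same norm and the same image. Hence $V$ does not depend on $y'$, and $F_2=0$, $F_6=0$ give $w=0$. Thus all solutions with small $\fd_1$ are planar. They correspond to the roots $r$ near $r_b$ of $P(r)=p_L+\varepsilon$. By Lemma \ref{lem:planar}, $P$ has a nondegenerate maximum at $r_b$, and the assertion follows.
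\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
We follow the argument of Crandall and Rabinowitz \cite{CR}. We may assume $m_1\ge1$ and $m_2\ge0$. Take $\phi=\cos(m_1y^1)\cos(m_2y^2)$. Consider the group generated by the reflections $y^\beta\mapsto-y^\beta$ and the translations of $y^\beta$ by $2\pi/m_\beta$; if $m_2=0$, include all translations of $y^2$. It acts on $w$, $F_2$ and $F_6$ as on vector fields, and $\widetilde\cF$ is equivariant. We work in the subspaces of $\cX_1$ and $\cY_1$ fixed by the group. By Lemma \ref{lem:fred}, $\widetilde\cL$ has index zero between them.

An invariant scalar function is a series in $\cos(n_1m_1y^1)\cos(n_2m_2y^2)$, with $n_1,n_2\ge0$. By Theorem \ref{thm1}(i), the factor $\cD$ in \eqref{symbol} vanishes on such a mode only if
\[
n_1^2m_1^2+n_2^2m_2^2=m_1^2+m_2^2.
\]
The only such mode is $\phi$. This is clear if $m_2=0$, or if $n_1,n_2\ge1$. If $m_2>0$ and $n_2=0$, then $n_1^2-1=(m_2/m_1)^2$ would be a positive perfect square, which is impossible. The case $n_1=0$ is the same. As in part (i), $\widetilde\cL$ is therefore an isomorphism of the invariant subspaces.

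Let $\widetilde\cF_\nu$ be the same map for the background $U_{b,\nu}$ and the friction coefficient $\nu\mu$. After the affine change of $y^0$ that takes $[r_\nu,L]$ to $[r_b,L]$, it acts between fixed spaces and is smooth in $(V,\nu)$. The implicit function theorem gives a smooth $V(\theta,\nu)$ near $(0,1)$ with
\[
\widetilde\cF_\nu(V(\theta,\nu))=(0,\theta\phi),\qquad V(0,\nu)=0.
\]
For this solution, $\Pi\xi=\theta\phi$ and $q|_L=\theta B(\theta,\nu)\phi$ with a smooth real function $B$. Lemma \ref{lem:mode}, applied to $\p_\theta V(0,\nu)$, shows that $\p_\theta\xi(0,1)=\phi$ and
\[
B(0,\nu)=-\nu\chi\,\cD(\Lambda_*/\nu^2).
\]
Thus $B(0,1)=0$, and $\p_\nu B(0,1)=2\chi\Lambda_*\cD'(\Lambda_*)\ne0$ because the zero is simple. So there is a smooth $\nu(\theta)$ with $\nu(0)=1$ and $B(\theta,\nu(\theta))=0$. By Lemma \ref{lem:equiv}, $V(\theta,\nu(\theta))$ is the required solution.
\end{proof}

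\end{document}
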